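# The arbitrarily varying broadcast channel with causal states: a short proof of the inner bound and a counterexample to the outer bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Pereg and Steinberg (arXiv:1709.04770, Theorem 7) places the random code capacity region between two regions $\mathsf R_{\rm in}$ and $\mathsf R_{\rm out}$, and asserts that all three coincide under a condition $\mathscr T$. **This theorem cannot be proved at full strength, because it is false.** A zero-error code of length four violates the outer bound on a channel satisfying $\mathscr T$.

We give short proofs of a corrected theorem. The inner bound, in full generality, needs only the inequalities of Chebyshev and Markov. A small extension shows that $\mathsf R_{\rm out}$ is itself always achievable. The outer bound becomes valid after one term is changed. For degraded channels this proves the whole original statement, and shows that $\mathsf R_{\rm out}$ is the random code capacity region even without $\mathscr T$.

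## 1. Setting and results

### The model

A memoryless channel $W(y_1,y_2|x,s)$ has finite alphabets. The messages $m_0,m_1$ are independent and uniform. At time $i$ the encoder sends $x_i=f_i(m_0,m_1,s^i)$. Receiver 1 decodes both messages, and receiver 2 decodes $m_0$.

In a *random code*, all three parties share a random variable $\Gamma$, independent of the messages and states. The error probability is averaged over the messages and $\Gamma$, and maximized over $s^n$. A pair $R=(R_0,R_1)\ge0$ is achievable if there are codes with at least $2^{nR_0}$ and $2^{nR_1}$ messages and error tending to zero. The closure of the achievable set is $\mathbb C^\star$ for random codes and $\mathbb C$ for deterministic codes. Logarithms are binary, and vector inequalities are coordinatewise.

An *input law* $p$ is the law of a pair $(U,T)$, where $U$ takes finitely many values and $T:\mathcal S\to\mathcal X$ is a Shannon strategy [2]. Together with a state law $q$, it defines

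$$P_{p,q}(u,t,s,y_1,y_2)=p(u,t)\,q(s)\,W(y_1,y_2|t(s),s).\tag{1}$$

Put

$$\mathbf I(p,q)=\big(I(U;Y_2),\ I(T;Y_1|U),\ I(T;Y_1)\big),\qquad r(R)=(R_0,\ R_1,\ R_0+R_1).$$

Let $\mathsf R(p,q)=\{R\ge0:r(R)\le\mathbf I(p,q)\}$ and $\mathsf R(q)=\bigcup_p\mathsf R(p,q)$. The two regions of [1] are

$$\mathsf R_{\rm in}=\bigcup_p\bigcap_q\mathsf R(p,q),\qquad \mathsf R_{\rm out}=\bigcap_q\bigcup_p\mathsf R(p,q).\tag{2}$$

In [1] they are written with $(U_0,U_1)$ independent of $S$ and $X=\xi(U_0,U_1,S)$. Taking $U=U_0$ and $T=\xi(U_0,U_1,\cdot)$ preserves the three mutual informations. Conversely, one may take $U_1=T$ and $\xi(u,t,s)=t(s)$.

*Condition $\mathscr T$* asks for a family $\mathcal D$ of input laws, arising from a single $\xi$, and a state law $q^*$ such that:

- restricting the unions in (2) to $\mathcal D$ changes neither region;
- for every $p\in\mathcal D$, the law $q^*$ minimizes all three coordinates of $\mathbf I(p,\cdot)$.

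The channel is *degraded* if its marginals satisfy $W_2(y_2|x,s)=\sum_{y_1}W_1(y_1|x,s)V(y_2|y_1)$ for some channel $V$.

### Previous results

> **Claim** ([1, Theorem 7]). For every channel, $\mathsf R_{\rm in}\subseteq\mathbb C^\star\subseteq\mathsf R_{\rm out}$. Under Condition $\mathscr T$, the three regions coincide.

The inner bound is proved in [1] in three stages: a compound channel coding theorem with exponentially small error, Ahlswede's robustification lemma, and random permutations of strategy sequences. It also follows by applying Jahn's coding theorem [3] to the channel with input $T$, but then Jahn's theorem does all the work.

For degraded channels with i.i.d. states, the capacity region is due to Steinberg [4]; see also Sigurjónsson and Kim [5]. For degraded channels with arbitrary states, [1] and [6] give the two bounds, and determine the region when a version of $\mathscr T$ holds.

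Theorem numbers refer to the arXiv text of [1]. I have not checked the text of the journal version.

### Results of this paper

**Theorem 1 (the Claim is false).** There is a channel satisfying Condition $\mathscr T$ on which a deterministic zero-error code achieves $(R_0,R_1)=(1,\tfrac34)$, although every $R\in\mathsf R_{\rm out}$ satisfies

$$R_1\le\tfrac23+27(1-R_0).\tag{3}$$

Define $\mathbf I^+$, $\mathsf R^+(q)$ and $\mathsf R^+_{\rm out}$ as above, with $I(T;Y_1|U)$ replaced by $I(T;Y_1,Y_2|U)$.

**Theorem 2 (corrected statement).** For every channel:

- (a) $\mathsf R_{\rm in}\subseteq\mathbb C^\star$.
- (b) More strongly, $\mathsf R_{\rm out}\subseteq\mathbb C^\star$.
- (c) $\mathbb C^\star\subseteq\mathsf R^+_{\rm out}$.
- (d) If the channel is degraded, then $\mathbb C^\star=\mathsf R_{\rm out}$.
- (e) If Condition $\mathscr T$ holds, then $\mathsf R_{\rm in}=\mathsf R_{\rm out}$.

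Thus the only part of the Claim that fails is the inclusion $\mathbb C^\star\subseteq\mathsf R_{\rm out}$, together with the equality deduced from it. Part (e) is immediate, as in [1]:

$$\mathsf R_{\rm out}\subseteq\bigcup_{p\in\mathcal D}\mathsf R(p,q^*)=\bigcup_{p\in\mathcal D}\bigcap_q\mathsf R(p,q)=\mathsf R_{\rm in}\subseteq\mathsf R_{\rm out}.$$

To my knowledge, Theorem 1, part (b), and the equality in (d) are new. The simplified proof is that of (a), in Section 2. It uses no compound channel, robustification, permutations, typical sets or large deviation bounds. I do not determine $\mathbb C^\star$ for general channels.

**Sources of ideas.** The codebook is Cover's superposition code [7] over Shannon strategies. Kosut and Kliewer [8] threshold the information density over all state types for a single user. Part (b) uses Blackwell's approachability argument [9], in the queue-drift form familiar from network scheduling. Part (c) is the converse of [4, 5], combined with the standard device of revealing $Y_2$ to receiver 1.

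The counterexample draws on two known effects. Describing past states can beat Shannon strategies on a multiple-access channel [10]. Sending information that the weaker receiver already knows costs that receiver nothing [11].

### Three standard facts

These are not needed in Sections 2, 3.1 or 3.2.

**(F1) Convexity.** Each coordinate of $\mathbf I(p,q)$ is continuous and convex in $q$, because mutual information is continuous and convex in the channel.

**(F2) Time sharing.** Choose an index $z$ from a finite set with probability $\theta_z$, draw $(U,T)$ from $p_z$, and append $z$ to $U$. By the chain rule, the resulting law $p$ satisfies $\mathbf I(p,q)\ge\sum_z\theta_z\mathbf I(p_z,q)$ for all $q$. The same holds for $\mathbf I^+$.

**(F3) Cardinality.** For fixed $q$, every value of $\mathbf I(p,q)$ or $\mathbf I^+(p,q)$ is attained with $U\in\{1,\dots,d\}$, where $d=|\mathcal X|^{|\mathcal S|}+3$. To see this, apply Carathéodory's theorem to the average over $u$ of

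$$\big(p(\cdot|u),\ H(Y_1|U=u),\ H(Y_2|U=u),\ H(Y_1,Y_2|U=u)\big).$$

In particular, $\mathsf R(q)$ and $\mathsf R^+(q)$ are closed.

## 2. The inner bound: proof of Theorem 2(a)

The key observation is that the mean of an additive score depends on the state sequence only through its type, that is, its empirical distribution.

Suppose that $r=r(R)\le\mathbf I(p,q)$ for all $q$. Fix $\delta>0$, and take message sets of sizes

$$N_0=\lceil2^{n(R_0-2\delta)}\rceil,\qquad N_1=\lceil2^{n(R_1-2\delta)}\rceil.$$

**Encoding.** The shared randomness is the codebook. Draw all letters $U_i(m_0)$ independently from $p(u)$. Given these, draw all $T_i(m_0,m_1)$ independently from $p(t|U_i(m_0))$. At time $i$, send the value of $T_i(m_0,m_1)$ at $s_i$.

**Decoding.** For each of the at most $(n+1)^{|\mathcal S|}$ types $q$, write $P=P_{p,q}$ and define

$$L_1=\frac{P(y_2|u)}{P(y_2)},\qquad L_2=\frac{P(y_1|t)}{P(y_1|u)},\qquad L_3=\frac{P(y_1|t)}{P(y_1)},$$

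with $0/0=0$. A candidate *passes test $(j,q)$* if the product of $L_j$ along its codewords and the received sequence is at least $2^{n(r_j-\delta)}$.

Receiver 2 looks for a unique $m_0$ that passes $(1,q)$ for some $q$. Receiver 1 looks for a unique pair that passes both $(2,q)$ and $(3,q)$ for some $q$.

Fix the state sequence $s^n$ and the transmitted pair $(m_0,m_1)$.

**The transmitted pair passes.** Let $q$ be the type of $s^n$. The tuples $Z_i=(U_i,T_i,Y_{1i},Y_{2i})$ of the transmitted pair are independent. The average of their laws is exactly the law of $Z=(U,T,Y_1,Y_2)$ under $P_{p,q}$. Hence, for every function $g$,

$$\sum_{i=1}^n\mathbb E\,g(Z_i)=n\,\mathbb E_{p,q}\,g(Z).\tag{4}$$

So $\sum_i\log L_j(Z_i)$ has mean $n\mathbf I_j(p,q)\ge nr_j$ and variance at most $n\,\mathbb E_{p,q}\log^2L_j$.

Let $\kappa=\max(|\mathcal Y_1|,|\mathcal Y_2|)$. For $a,b\in(0,1]$ we have $\log^2(a/b)\le\log^2a+\log^2b$ and $a\log^2a\le2$. Therefore $\mathbb E_{p,q}\log^2L_j\le4\kappa$. By Chebyshev's inequality, each of the three tests $(j,q)$ fails with probability at most $4\kappa/(n\delta^2)$.

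**Wrong candidates fail.** Condition on the outputs and on $U^n(m_0)$. The relevant letters of a wrong candidate are then independent, with the following laws.

| Test $j$ | Wrong candidate | Number | Law of letter $i$ |
|---|---|---|---|
| 1 | $m_0'\ne m_0$ | $N_0-1$ | $p(u)$ |
| 2 | $(m_0,m_1')$ with $m_1'\ne m_1$ | $N_1-1$ | $p(t\mid U_i(m_0))$ |
| 3 | $(m_0',m_1')$ with $m_0'\ne m_0$ | $(N_0-1)N_1$ | $p(t)$ |

In each row, and for every type $q$, the numerator of $L_j$ averages to its denominator. The tested product therefore has conditional mean at most 1, and Markov's inequality gives

$$\Pr\{\text{the candidate passes }(j,q)\}\le2^{-n(r_j-\delta)}.\tag{5}$$

Row $j$ contains at most $2\cdot2^{n(r_j-2\delta)}$ candidates. By the union bound, the error probability is at most

$$\frac{12\kappa}{n\delta^2}+6\,(n+1)^{|\mathcal S|}\,2^{-n\delta}.\tag{6}$$

This tends to zero uniformly in $s^n$. Letting $\delta\to0$ gives $R\in\mathbb C^\star$. ∎

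## 3. The counterexample: proof of Theorem 1

The state is $s\in\mathbb Z_3$. The input is $x=(a,b)$, with $a\in\mathbb F_2^9$ and $b\in\{0,1\}$. Call $a$ *flat* if it is the all-zero vector or the all-one vector $\mathbf 1$.

At each use, the channel draws a fresh uniform index $J\in\{1,\dots,9\}$. This index is channel noise, and the encoder does not see it. The outputs are

$$Y_1=\begin{cases}s+b\bmod3&\text{if $a$ is flat},\\ a&\text{otherwise},\end{cases}\qquad\qquad Y_2=(s,J,a_J).$$

### 3.1 A zero-error code of rate $(1,\frac34)$

We send four common bits $c_1,\dots,c_4$ and three private bits $b_1,b_2,b_3$ in four channel uses. Since $2^3\cdot3^3=216\le255$, we can fix an injection

$$\varphi:\{0,1\}^3\times\mathbb Z_3^3\longrightarrow\{v\in\mathbb F_2^9:\ v_1=0,\ v\ne0\}.$$

- At times $i=1,2,3$, send $(c_i\mathbf 1,\,b_i)$.
- At time 4, send $(c_4\mathbf 1+v,\,0)$, where $v=\varphi(c_1,c_2,c_3,s_1,s_2,s_3)$.

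Receiver 2 reads $c_i$ and $s_i$ directly for $i\le3$, so it knows $v$. At time 4 it sees $J$ and $c_4+v_J$, and recovers $c_4$.

The vector $c_4\mathbf 1+v$ is not flat, so receiver 1 sees all of it. Its first coordinate is $c_4$. Receiver 1 thus learns $v$, and hence $c_1,c_2,c_3,s_1,s_2,s_3$. It then recovers each $b_i$ from $s_i+b_i$.

The encoder is causal, and no error occurs for any state sequence. Repeating the code gives $(1,\frac34)\in\mathbb C\subseteq\mathbb C^\star$.

### 3.2 Proof of (3)

Let $q^*$ be uniform on $\mathbb Z_3$. Since $\mathsf R_{\rm out}\subseteq\mathsf R(q^*)$, it suffices to prove (3) for $R\in\mathsf R(p,q^*)$, with $p$ arbitrary. Write $T=(\alpha,\beta)$, where $\alpha:\mathbb Z_3\to\mathbb F_2^9$ and $\beta:\mathbb Z_3\to\{0,1\}$.

The pair $(S,J)$ is uniform on 27 values and independent of $(U,T)$. Hence

$$R_0\le I(U;Y_2)=I(U;\alpha_J(S)\,|\,S,J)\le1-\frac1{27}\sum_{s,j}H(\alpha_j(s)|U)\le1-\frac{H(\alpha|U)}{27}.$$

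Consequently

$$R_1\le I(T;Y_1|U)\le H(\alpha|U)+I(\beta;Y_1|U,\alpha)\le27(1-R_0)+I(\beta;Y_1|U,\alpha).$$

Condition on any value of $(U,\alpha)$. The state remains uniform and independent of $\beta$. We show that $I(\beta;Y_1)\le\frac23$ in each of two cases.

*Some $\alpha(s)$ is not flat.* In that state $Y_1$ is a constant. In each of the other two states, $Y_1$ takes at most two values. So $I(\beta;Y_1)\le I(\beta;Y_1|S)\le H(Y_1|S)\le\frac23$.

*Every $\alpha(s)$ is flat.* Then $Y_1=S+\beta(S)$. The map $s\mapsto s+\beta(s)$ is never constant, since the value $y$ can arise only from $s=y$ or $s=y-1$. Thus $H(Y_1|\beta)\ge H(\frac13,\frac23)=\log3-\frac23$. As $H(Y_1)\le\log3$, we again get $I(\beta;Y_1)\le\frac23$.

This proves (3). In particular, $(1,\frac34)\notin\mathsf R_{\rm out}$.

### 3.3 Condition $\mathscr T$ holds

For $g\in\mathbb Z_3$, let $p^g$ be the law of $(U,T(\cdot+g))$, and let $q^g$ be the law of $S+g$. Shifting the state while keeping the input fixed only permutes each output alphabet. Therefore

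$$\mathbf I(p^g,q)=\mathbf I(p,q^g).$$

Note also that $\frac13\sum_gq^g=q^*$ for every $q$.

Let $\bar p$ be the law of $((G,U),\,T(\cdot+G))$, where $G$ is uniform on $\mathbb Z_3$ and independent of $(U,T)$. Let $\mathcal D$ consist of all $\bar p$ with $U\in\{1,\dots,d\}$, and take $\xi(u,t,s)=t(s)$. By (F2) and (F1),

$$\mathbf I(\bar p,q)\ge\tfrac13\sum_g\mathbf I(p,q^g)\ge\mathbf I(p,q^*)\qquad\text{for all }q.$$

With (F3), this gives $\mathsf R(q^*)\subseteq\bigcup_{\bar p\in\mathcal D}\bigcap_q\mathsf R(\bar p,q)$. Both regions in (2), whether restricted to $\mathcal D$ or not, contain the right side and are contained in $\mathsf R(q^*)$. So all four regions are equal, which is the first requirement.

The laws $\bar p^{\,g}$ and $\bar p$ differ only by a relabelling of $G$. Hence $\mathbf I(\bar p,q^g)=\mathbf I(\bar p,q)$. Averaging over $g$ and using (F1) gives $\mathbf I(\bar p,q^*)\le\mathbf I(\bar p,q)$, which is the second requirement. ∎

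### 3.4 Where the original proof fails

The converse in [1, Appendix B] defines

$$U_{0,i}=(M_0,Y_1^{i-1},Y_{2,i+1}^n),\qquad U_{1,i}=(M_0,M_1,S^{i-1}).$$

It asserts that $S_i$ is independent of this pair because the states are memoryless. But later inputs may depend on $S_i$, and so may the later outputs $Y_{2,i+1}^n$. In our code, given the messages and $S_1,S_2$, different values of $S_3$ give different laws for $Y_{2,4}$.

With i.i.d. uniform states, the same example refutes Theorems 5 and 6 of [1]. Since the code is deterministic, it also refutes the outer bound in Corollary 10.

## 4. The region $\mathsf R_{\rm out}$ is achievable: proof of Theorem 2(b)

The encoder splits time into blocks and tracks how far each of the three mutual informations has fallen short so far. It chooses the next input law to make up the shortfall.

We use one outside result.

> **Fan's minimax theorem** [12]. Let $Q$ be a compact convex subset of a Euclidean space, and let $F(p,\cdot)$ be continuous and convex on $Q$ for each $p$ in some nonempty set. Suppose that for all $p,p'$ and $\theta\in[0,1]$ there is $p''$ with $F(p'',\cdot)\ge\theta F(p,\cdot)+(1-\theta)F(p',\cdot)$. Then $\sup_p\min_qF=\min_q\sup_pF$.

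Let $R\in\mathsf R_{\rm out}$ and $\eta>0$, and put $\rho=r(R)-(\eta,\eta,\eta)$. For $\lambda\in[0,\infty)^3$, facts (F1) and (F2) allow us to apply Fan's theorem:

$$\sup_p\min_q\lambda\cdot\mathbf I(p,q)=\min_q\sup_p\lambda\cdot\mathbf I(p,q)\ge\lambda\cdot r(R).$$

So we can fix an input law $p[\lambda]$, arbitrary when $\lambda=0$, such that

$$\lambda\cdot\big(\rho-\mathbf I(p[\lambda],q)\big)\le0\qquad\text{for all }q.\tag{7}$$

**Choosing the input laws.** Given any state laws $\mathbf q=(q_1,\dots,q_K)$, set $\lambda_1=0$ and

$$p_k=p[\lambda_k],\qquad\Delta_k=\rho-\mathbf I(p_k,q_k),\qquad\lambda_{k+1}=(\lambda_k+\Delta_k)^+,$$

where $(\cdot)^+$ is the coordinatewise positive part. The law $p_k$ depends only on $q_1,\dots,q_{k-1}$.

Since $\mathbf I\in[0,\log\kappa]^3$, the Euclidean norms $\|\Delta_k\|$ are bounded by a constant $B$ that does not depend on $K$ or $\mathbf q$. By (7),

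$$\|\lambda_{k+1}\|^2\le\|\lambda_k+\Delta_k\|^2\le\|\lambda_k\|^2+B^2.$$

Thus $\|\lambda_{K+1}\|\le B\sqrt K$. Also $\sum_k\Delta_k\le\lambda_{K+1}$, because $\Delta_k\le\lambda_{k+1}-\lambda_k$.

Fix $K\ge(B/\eta)^2$, and let $R'=(R-(2\eta,2\eta))^+$. Since $\mathbf I\ge0$, we obtain, for every $\mathbf q$,

$$\frac1K\sum_{k=1}^K\mathbf I(p_k,q_k)\ \ge\ \big(r(R)-(2\eta,2\eta,2\eta)\big)^+\ \ge\ r(R').\tag{8}$$

**The code.** Use $K$ blocks of length $\ell$, so that $n=K\ell$. Other lengths are handled by adding fewer than $K$ idle symbols. Take the message sets and thresholds of Section 2, with $R'$ in place of $R$.

For each $k$ and each possible history $(q_1,\dots,q_{k-1})$ of block types, draw an independent length-$\ell$ codebook from the corresponding $p_k$. Every such codebook is indexed by the full message sets. In block $k$, the encoder uses the codebook of the history it has observed.

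The receivers decode as in Section 2, but try all sequences $\mathbf q$ of block types. Test $(j,\mathbf q)$ uses the $K$ codebooks selected by $\mathbf q$, with the ratio $L_j$ of $P_{p_k,q_k}$ in block $k$.

**The error probability.** Fix $s^n$. Its block types, and hence the laws $p_k$, are not random. So the tuples $Z_i$ are still independent, and (4) holds in each block. By (8), the logarithm of the $j$th tested product for the transmitted pair and the true $\mathbf q$ has mean at least $nr_j(R')$. Its variance is at most $4\kappa n$, as before.

The outputs depend only on codewords indexed by the transmitted messages. Condition on the outputs and on the $U$-codewords of $m_0$ in all codebooks. For every $\mathbf q$, the letters of a wrong candidate are then independent, with the laws in the table of Section 2 and $p=p_k$ in block $k$. So (5) holds for every $\mathbf q$.

Hence (6) holds with $(n+1)^{K|\mathcal S|}$ in place of $(n+1)^{|\mathcal S|}$. As $K$ is fixed, the error tends to zero. Letting $\delta\to0$ and then $\eta\to0$ gives $R\in\mathbb C^\star$. ∎

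## 5. A valid converse: proof of Theorem 2(c) and (d)

Take a random code of rates at least $R$ and error at most $\varepsilon$. We may assume that $\Gamma$ takes finitely many values, since there are finitely many codes of a given size. Let the states be i.i.d. with an arbitrary law $q$, and set

$$U_i=(\Gamma,M_0,Y_1^{i-1},Y_2^{i-1}),\qquad T_i=f_{\Gamma,i}(M_0,M_1,S^{i-1},\cdot).$$

These variables involve no present or future states or outputs, so $S_i$ is independent of $(U_i,M_1,T_i)$. Therefore $(U_i,T_i,S_i,Y_{1i},Y_{2i})$ has a law of the form (1), and $(U_i,M_1)-T_i-(Y_{1i},Y_{2i})$ is a Markov chain. Fano's inequality and the chain rule give

$$\begin{aligned}
(1-\varepsilon)nR_0-1&\le I(M_0;Y_2^n|\Gamma)&&\le\textstyle\sum_iI(U_i;Y_{2i}),\\
(1-\varepsilon)nR_1-1&\le I(M_1;Y_1^n,Y_2^n|\Gamma,M_0)&&\le\textstyle\sum_iI(T_i;Y_{1i},Y_{2i}|U_i),\\
(1-\varepsilon)n(R_0+R_1)-1&\le I(M_0,M_1;Y_1^n|\Gamma)&&\le\textstyle\sum_iI(T_i;Y_{1i}).
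\end{aligned}$$

Divide by $n$, apply (F2), and let $n\to\infty$ and $\varepsilon\to0$. Since $\mathsf R^+(q)$ is closed, $\mathbb C^\star\subseteq\mathsf R^+(q)$. This holds for every $q$, which proves (c).

Now suppose that the channel is degraded. Replace $W$ by $W_1(y_1|x,s)V(y_2|y_1)$. This preserves both marginals, so it preserves $\mathbf I$ and each receiver's error probability. For the new channel $I(T;Y_2|U,Y_1)=0$, so $\mathbf I^+=\mathbf I$. The argument above then gives $\mathbb C^\star\subseteq\mathsf R(q)$ for every $q$. Together with (b), this proves (d). ∎

**Remark.** The inclusion $\mathbb C^\star\subseteq\mathsf R(q)$ needs degradedness only on the support of $q$. So the explicit outer bounds for the arbitrarily varying binary channels in [1] survive. Example 1 there is degraded. The explicit bounds in Example 2 use only point masses $q$, and that channel is degraded in each single state.

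## 6. Deterministic codes

The dichotomy in [1, Theorem 9] is unaffected by the counterexample. For completeness, here is the usual proof by Ahlswede's elimination argument [13].

**Proposition 3.** If $\mathbb C$ has nonempty interior, then $\mathbb C=\mathbb C^\star$. In that case Theorem 2 also holds for $\mathbb C$.

*Proof.* Clearly $\mathbb C\subseteq\mathbb C^\star$. Fix $\varepsilon>0$. By hypothesis, for large $n$ there is a deterministic code of length $\lceil\sqrt n\rceil$ with error at most $\varepsilon$ and with $N\ge n^2$ common messages. Call it the prefix.

Draw $N$ independent codes from a length-$n$ random code with error at most $\varepsilon$. By Hoeffding's inequality, the probability that their average error exceeds $2\varepsilon$ for some $s^n$ is at most $|\mathcal S|^ne^{-2N\varepsilon^2}$. This is less than 1 for large $n$, so we can fix a list of codes for which it does not happen.

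Send the prefix, treating its messages as additional uniform messages. Then use the code in the list indexed by the prefix's common message. The resulting deterministic code has error at most $3\varepsilon$ for every state sequence, and its rate loss tends to zero. ∎
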